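\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Support varieties: an elementary approach]
{\bf An elementary approach to support varieties for Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

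\begin{abstract}
Nakano and Xiang attached a support variety to each module for the complex Hecke algebra of type $A$ at a root of unity. They showed that its dimension is the complexity of the module, and that the trivial module has the largest complexity. We give a short proof of this theorem, and of the finite generation theorem behind it, by calculating directly with the standard basis. The proof does not use the known structure of the cohomology ring, the theory of vertices, Specht filtrations, or the classification of simple modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} For a finite group, the dimension of the support variety of a module equals its complexity, and the usual proof depends on tensor products of modules. These are not available for the Hecke algebra $\He_q(d)$ of the symmetric group, where $q\in\C$ is a primitive $l$th root of unity and $l\geq 2$. Building on work of Hemmer and Nakano \cite{HN}, Nakano and Xiang \cite{NX} assembled a variety $V_{\He_q(d)}(M)$ from the cohomology of a module $M$ over all Young subalgebras. Their main theorem \cite[Corollary 5.3.1]{NX} states that, for every finite-dimensional $M$,
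\[ c_{\He_q(d)}(M)=\dim V_{\He_q(d)}(M)\leq c_{\He_q(d)}(\C), \]
where $c$ denotes complexity. It rests on a finite generation theorem \cite[Theorem 4.2.1]{NX} and a comparison of rates of growth \cite[Theorem 5.2.1]{NX}. We prove all three results, for the same varieties and for all $d$ and $l$.

The proof in \cite{NX} develops a calculus of transfer maps and draws on four substantial inputs:
\begin{itemize}
\item[(i)] the computation of the cohomology ring by Benson, Erdmann and Mikaelian \cite{BEM};
\item[(ii)] Du's theorem that the relative trace of $1$ from a maximal $l$-parabolic subalgebra is invertible \cite{Du};
\item[(iii)] explicit projective resolutions of the simple $\He_q(l)$-modules;
\item[(iv)] the classification of simple modules, the triangularity of the decomposition matrix, and Specht filtrations of Young modules.
\end{itemize}
There is also a support theory based on Hochschild cohomology, due to Linckelmann \cite{L} (see also \cite{E}). It concerns different varieties, and it uses (ii) together with the Brauer tree structure of $\He_q(l)$.

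None of these inputs is needed here. Apart from general homological and commutative algebra, we use the basic properties of distinguished coset representatives and the identity $\sum_{\lambda\vdash d}f_\lambda^2=d!$, where $f_\lambda$ counts standard tableaux of shape $\lambda$.

\subsection{} In Section 2 we fix notation and replace (ii) by the nonvanishing of a $q$-multinomial coefficient. In Section 3 we replace (iv) by a dimension count. It shows that each permutation module has at most one composition factor not already found in the preceding ones. A single induction then handles Specht, Young and permutation modules together.

In Section 4 we replace (iii) by two copies of the Coxeter complex, which splice to a periodic resolution of the trivial $\He_q(l)$-module. Finite generation is then visible on cochains, for all coefficient modules at once. In place of (i) we write down classes that restrict to power sums. The main theorem is deduced in Section 5. There we also prove that minimal projective and injective resolutions grow at the same rate, a step for which \cite{NX} refers to the arguments for group algebras.

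\subsection{} The plan of restricting to $l$-parabolic subalgebras, and of testing complexity on permutation modules by induction over partitions, comes from \cite{HN,NX}. The individual tools also have precedents. The triangularity in Section 3 is due to James \cite{J} and Dipper--James \cite{DJ}. Our proof combines one half of the branching rule with a count of the kind familiar from Murphy's bases \cite{Mu,Gr}; the annihilators that occur are studied in \cite{DN,Do}. Lemma~\ref{lem:coxeter} is due to Kato \cite{Ka} and Linckelmann--Schroll \cite{LS}. Our power sums are transfers, Lemma~\ref{lem:power} is an instance of the Mackey formula, and Proposition~\ref{prop:ring} also follows from \cite{BEM}. The use of Hochschild classes in Lemma~\ref{lem:bound} follows \cite{SS,EHSST}. What we add is the observation that these small pieces suffice, together with short proofs of them.

\section{Notation and Preliminaries}

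\subsection{} Write $s_i=(i,i+1)\in\Sigma_d$, and let $\ell$ be the length function. The $\C$-algebra $\He=\He_q(d)$ has basis $\{T_w : w\in\Sigma_d\}$. Its generators $T_i=T_{s_i}$ satisfy $T_i^2=(q-1)T_i+q$, and $T_wT_{w'}=T_{ww'}$ when lengths add. Modules are finite-dimensional left modules. On the trivial module $\C$, each $T_i$ acts by $q$. The antiautomorphism $T_w\mapsto T_w^*=T_{w^{-1}}$ defines dual modules $M^*$. Twisting the left action by the involutive automorphism $T_i^\#=q-1-T_i$ gives $M^\#$.

A composition $\lambda\vDash d$ determines a Young subgroup $\Sigma_\lambda$ and a subalgebra $\He_q(\lambda)=\bigotimes_i\He_q(\lambda_i)$. We write $\mu\vDash\lambda$ if $\mu$ refines $\lambda$. A composition is {\em $l$-parabolic} if its parts lie in $\{1,l\}$. An $l$-parabolic $\mu\vDash\lambda$ is {\em maximal} if it has $\lfloor\lambda_i/l\rfloor$ parts $l$ inside each part $\lambda_i$. Put
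\[ \HH^\bullet(\He_q(\lambda),M)=\Ext^\bullet_{\He_q(\lambda)}(\C,M),\qquad R_\lambda=\HH^\bullet(\He_q(\lambda),\C),\qquad R_d=R_{(d)}. \]
Yoneda composition makes $\HH^\bullet(\He_q(\lambda),M)$ a right $R_\lambda$-module. By the K\"unneth theorem, $R_\lambda$ is the graded tensor product of the algebras $R_{\lambda_i}$. Restriction from $\He_q(\lambda)$ to $\He_q(\mu)$ is denoted by $\res_{\lambda,\mu}$.

\subsection{}\label{S:cosets} Let $\mu\vDash\lambda$. We recall the properties of the {\em distinguished} (shortest) representatives $w$ of the cosets in $\Sigma_\lambda/\Sigma_\mu$; see \cite{Mat}. One has $\ell(wu)=\ell(w)+\ell(u)$ for $u\in\Sigma_\mu$, so the $T_w$ form a basis of $\He_q(\lambda)$ as a right $\He_q(\mu)$-module. For $s_i\in\Sigma_\lambda$, either $s_iw$ is again distinguished, or $s_iw=ws_j$ with $s_j\in\Sigma_\mu$. Since $T_i(T_w+T_{s_iw})=q(T_w+T_{s_iw})$, there are module maps
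\begin{equation}\label{eq:unit}
\C\xrightarrow{\ \eta\ }\He_q(\lambda)\otimes_{\He_q(\mu)}\C\xrightarrow{\ \varepsilon\ }\C,
\qquad \eta(1)=\sum_w T_w\otimes1,\quad \varepsilon(T_w\otimes 1)=q^{\ell(w)}.
\end{equation}

\begin{lemma}\label{lem:split}
The following statements hold.
\begin{itemize}
\item[(a)] If $\mu\vDash\lambda$ is maximal $l$-parabolic, then $\res_{\lambda,\mu}$ is injective on $\HH^\bullet(\He_q(\lambda),M)$ for every $\He_q(\lambda)$-module $M$.
\item[(b)] If all parts of $\lambda$ are less than $l$, then $\C$ is projective over $\He_q(\lambda)$.
\item[(c)] The module $\C$ is not projective over $\He_q(l)$.
\end{itemize}
\end{lemma}

\begin{proof}
The length generating function of $\Sigma_n$ is $[n]_t!=\prod_{i=1}^n(1-t^i)/(1-t)$, which vanishes to order $\lfloor n/l\rfloor$ at $t=q$. The scalar $\varepsilon\eta$ is the value at $q$ of the polynomial $\prod_i[\lambda_i]_t!/\prod_j[\mu_j]_t!$. For maximal $l$-parabolic $\mu$ the orders of vanishing cancel, so $\varepsilon$ splits. Under Frobenius reciprocity, restriction is composition with $\varepsilon$. This gives (a), and the case $\mu=(1,\dots,1)$ gives (b).

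For (c), take $\lambda=(l)$ and $\mu=(1^l)$. If $h\in\He_q(l)$ and $T_ih=qh$, then $T_w$ and $T_{s_iw}$ have the same coefficient in $h$. So every module map $\C\to\He_q(l)$ is a multiple of $\eta$. As $\varepsilon\eta=[l]_q!=0$, the map $\varepsilon$ does not split.
\end{proof}

\section{Permutation Modules}

\subsection{\bf A rank one operator} Let $M^\mu=\He\otimes_{\He_q(\mu)}\C$, and fix $v\in\C$ with $v^2=q$. The group $\Sigma_d$ acts on words $\ba=a_1\cdots a_d$ by permuting positions. For distinguished $w$, identify $v^{-\ell(w)}T_w\otimes1$ with the word $w(1^{\mu_1}2^{\mu_2}\cdots)$. Then $M^\mu$ has as a basis the words in which each letter $j$ occurs $\mu_j$ times, and
\begin{equation}\label{eq:words}
T_i\ba=\begin{cases}
q\,\ba, & a_i=a_{i+1},\\
v\,s_i\ba, & a_i<a_{i+1},\\
v\,s_i\ba+(q-1)\ba, & a_i>a_{i+1}.
\end{cases}
\end{equation}
Each $T_i$ is self-adjoint for the bilinear form $\langle\ ,\ \rangle$ that makes the words orthonormal.

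Order the partitions of $d$ lexicographically. For $\lambda\vdash d$ with transpose $\lambda'$, put
\[ y_{\lambda'}=\sum_{w\in\Sigma_{\lambda'}}(-q)^{-\ell(w)}T_w,\qquad S^\lambda=\He\, y_{\lambda'}M^\lambda. \]
The submodule $S^\lambda$ is the {\em Specht module} of \cite{DJ}. We need only its definition.

\begin{lemma}\label{lem:rank}
Let $\lambda,\mu\vdash d$.
\begin{itemize}
\item[(a)] The element $y_{\lambda'}$ kills $M^\mu$ if $\mu>\lambda$, and it has rank one on $M^\lambda$.
\item[(b)] $\dim S^\lambda\geq f_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $y=y_{\lambda'}$, and cut each word into consecutive blocks of lengths $\lambda'_1,\lambda'_2,\dots$. If $s_i\in\Sigma_{\lambda'}$, then $y\in\He(T_i-q)$, and hence $yT_i=-y$. Thus $y\ba=0$ if $a_i=a_{i+1}$, and $y(s_i\ba)=-v^{-1}y\ba$ if $a_i<a_{i+1}$. So $yM^\mu$ is spanned by the $y\ba$ with $\ba$ strictly increasing on each block.

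Such a word has at most $\sum_j\min(i,\lambda'_j)=\lambda_1+\dots+\lambda_i$ letters $\leq i$. For $\mu>\lambda$ there is therefore no such word. For $\mu=\lambda$ there is exactly one, the word $\bc$ whose $j$th block is $12\cdots\lambda_j'$. Hence $yM^\lambda$ is spanned by
\[ z_\lambda:=y\bc=\sum_{w\in\Sigma_{\lambda'}}(-v)^{-\ell(w)}\,w\bc\neq0. \]

(b) We use induction on $d$, the case $d=1$ being clear. The words with last letter $\leq i$ span an $\He_q(d-1)$-submodule $U_i$ of $M^\lambda$. Suppose that removing the box in row $i$ and column $j$ of $\lambda$ leaves a partition $\nu$. Deleting the last letter identifies $U_i/U_{i-1}$ with $M^\nu$.

Put $p=\lambda'_1+\dots+\lambda'_j$. In each word of $z_\lambda$, the letter $a_p$ is at most $i$ and all later letters are less than $i$. The terms with $a_p=i$ give $z_\nu$ when that letter is deleted. By \eqref{eq:words}, the vector $T_{d-1}\cdots T_{p+1}T_p\,z_\lambda$ lies in $U_i$. Its image in $M^\nu$ is $v^{d-p}z_\nu$, because the letter $i$ reaches the last position only if it is moved at every step. So the image of $S^\lambda\cap U_i$ in $U_i/U_{i-1}$ contains $S^\nu$. Summing over the removable boxes gives $\dim S^\lambda\geq\sum_\nu f_\nu=f_\lambda$.
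\end{proof}

\subsection{\bf Composition factors} Comparing this bound with $\dim\He=d!$ gives all the information about simple modules that we need.

\begin{prop}\label{prop:factors}
Let $\lambda\vdash d$. A composition factor of $M^\lambda$ that is killed by $y_{\lambda'}$ is a composition factor of $M^\mu$ for some partition $\mu>\lambda$.
\end{prop}

\begin{proof}
Let $\pi_\lambda:\He\to\End_\C(M^\lambda)$ be the action. Since $y_{\lambda'}^*=y_{\lambda'}$, the operator $\pi_\lambda(y_{\lambda'})$ is self-adjoint with image $\C z_\lambda$. It is therefore a nonzero multiple of $u\mapsto\langle z_\lambda,u\rangle z_\lambda$. Hence $\pi_\lambda(\He y_{\lambda'}\He)$ is spanned by the maps $u\mapsto\langle z,u\rangle z'$ with $z,z'\in S^\lambda$. The form on $M^\lambda$ is nondegenerate, so this space has dimension $(\dim S^\lambda)^2$.

Let $\mathfrak a_\lambda$ be the annihilator of $\bigoplus_{\mu>\lambda}M^\mu$, so that $\mathfrak a_{(d)}=\He$. These ideals form a chain, in which the term after $\mathfrak a_\lambda$ is $\mathfrak a_\lambda\cap\ker\pi_\lambda$. Lemma~\ref{lem:rank} gives $y_{\lambda'}\in\mathfrak a_\lambda$ and
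\[ d!\ \geq\ \sum_{\lambda}\dim\pi_\lambda(\mathfrak a_\lambda)\ \geq\ \sum_\lambda\dim\pi_\lambda(\He y_{\lambda'}\He)\ \geq\ \sum_\lambda f_\lambda^2\ =\ d!. \]
Thus $\pi_\lambda(\mathfrak a_\lambda)=\pi_\lambda(\He y_{\lambda'}\He)$. A composition factor of $M^\lambda$ killed by $y_{\lambda'}$ is then killed by $\mathfrak a_\lambda$, so it is a quotient of $\He/\mathfrak a_\lambda$. This last module embeds in a direct sum of copies of the $M^\mu$ with $\mu>\lambda$.
\end{proof}

A class of modules has the {\em two-out-of-three property} if it contains the third term of a short exact sequence whenever it contains the other two.

\begin{cor}\label{cor:generate}
For each $\lambda\vdash d$, choose a submodule $X^\lambda$ with $S^\lambda\subseteq X^\lambda\subseteq M^\lambda$. A class $\mathcal C$ of $\He$-modules that has the two-out-of-three property and contains every $X^\lambda$ contains every $\He$-module.
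\end{cor}

\begin{proof}
We show by descending induction on $\lambda$ that all composition factors of $M^\lambda$ lie in $\mathcal C$. Take a composition series passing through $X^\lambda$. The factors killed by $y_{\lambda'}$ lie in $\mathcal C$, by Proposition~\ref{prop:factors} and induction. Since $y_{\lambda'}$ has rank one and kills $M^\lambda/X^\lambda$, there is at most one other factor $U/U'$, and it has $U\subseteq X^\lambda$. Now $U'$, $X^\lambda/U$ and $X^\lambda$ lie in $\mathcal C$. Hence so does $U$, and then so does $U/U'$.

As $M^{(1^d)}=\He$, the class $\mathcal C$ contains all simple modules, and therefore all modules.
\end{proof}

\section{Cohomology and Support Varieties}

\subsection{\bf Periodicity} Put $B=\He_q(l)$. For $I\subseteq\{1,\dots,l-1\}$, let $B_I$ be the subalgebra generated by the $T_i$ with $i\in I$. The {\em Coxeter complex} is the complex of bimodules
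\[ C^j=\bigoplus_{|I|=j}B\otimes_{B_I}B\qquad(0\leq j\leq l-1). \]
For $i\notin I$, the component of its differential from the summand $I$ to the summand $I\cup\{i\}$ is the natural projection, with sign $(-1)^{|\{k\in I\,:\,k<i\}|}$. Note that $C^{l-1}=B$.

\begin{lemma}[\cite{Ka,LS}]\label{lem:coxeter}
There is an exact sequence of bimodules
\[ 0\to B^\#\to C^0\to\dots\to C^{l-2}\to B\to0. \]
\end{lemma}

\begin{proof}
Let $\Asc(w)=\{i:\ell(ws_i)>\ell(w)\}$. Then $B\otimes_{B_I}B$ is the direct sum of the spaces $T_w\otimes B\cong B$ with $I\subseteq\Asc(w)$. For any other $w$, one has $T_w\otimes B=T_{w'}\otimes B$ with $w'$ shorter. Filter $C^\bullet$ by $\ell(w)$. In the associated graded complex, each $w$ contributes the augmented cochain complex of the simplex with vertex set $\Asc(w)$, with coefficients in $B$. This is exact unless $\Asc(w)=\varnothing$, that is, unless $w$ is the longest element. So the cohomology of $C^\bullet$ lies in degree $0$ and has dimension $\dim B$.

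The element $\kappa=\sum_{w\in\Sigma_l}(-1)^{\ell(w)}T_w\otimes T_w^{-1}\in C^0$ is a cocycle, because the terms for $w$ and $ws_i$ cancel in $B\otimes_{B_{\{i\}}}B$. The map $b\mapsto\kappa b$ is injective, so its image is the whole space of $0$-cocycles. Pairing $w$ with $s_iw$ instead, we have
\[ \kappa=T_iu-uT_i,\qquad\text{where }\ u=\sum_{\ell(s_iw)<\ell(w)}(-1)^{\ell(w)}T_{s_iw}\otimes T_w^{-1}. \]
Hence $T_i\kappa+\kappa T_i=T_i^2u-uT_i^2=(q-1)\kappa$. Thus $T_i\kappa=\kappa T_i^\#$, and $\kappa B\cong B^\#$ as bimodules.
\end{proof}

Splicing this sequence with its twist by $\#$ gives an exact sequence of bimodules
\begin{equation}\label{eq:bimodule}
0\to B\to (C^0)^\#\to\dots\to(C^{l-2})^\#\to C^0\to\dots\to C^{l-2}\to B\to0.
\end{equation}
Its terms are free as right modules, so applying $-\otimes_B\C$ gives an exact sequence
\begin{equation}\label{eq:periodic}
0\to\C\to Q_{2l-3}\to\dots\to Q_0\to\C\to0.
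\end{equation}
Each $Q_n$ is a sum of modules $B\otimes_{B_I}\C$ with $I$ proper, or of their twists. By Lemma~\ref{lem:split}(b), it is projective.

Let $x\in R_l^{2l-2}$ be the class of \eqref{eq:periodic}. By dimension shifting, multiplication by $x$ from $R_l^n$ to $R_l^{n+2l-2}$ is surjective for $n=0$ and bijective for $n>0$. Also $x\neq0$, since otherwise $\C\to Q_{2l-3}$ would split, contrary to Lemma~\ref{lem:split}(c). So $x$ spans $R_l^{2l-2}$ and is not nilpotent.

Let $\mu$ be $l$-parabolic with $m$ parts equal to $l$, so that $\He_q(\mu)=B^{\otimes m}$. The copies $x_1,\dots,x_m$ of $x$ in $R_\mu=R_l^{\otimes m}$ have even degree, and they generate a polynomial ring $A_\mu=\C[x_1,\dots,x_m]$.

\begin{prop}\label{prop:parabolic}
If $\mu$ is $l$-parabolic and $M$ is an $\He_q(\mu)$-module, then $\HH^\bullet(\He_q(\mu),M)$ is finitely generated over $A_\mu$.
\end{prop}

\begin{proof}
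Repeating \eqref{eq:periodic} gives a projective resolution $Q$ of $\C$, on which $x$ is represented by the shift through one period. On the resolution $Q^{\otimes m}$, the $x_i$ are represented by the commuting shifts in the $m$ factors. This makes $\Hom_{\He_q(\mu)}(Q^{\otimes m},M)$ an $A_\mu$-module with an $A_\mu$-linear differential. It is generated by the finite-dimensional space of cochains supported on $(Q_0\oplus\dots\oplus Q_{2l-3})^{\otimes m}$. As $A_\mu$ is Noetherian, the cohomology is finitely generated too.
\end{proof}

\subsection{\bf Power sums and restriction} For a $B$-module $N$, put
\[ F_nN=\He_q(n)\otimes_{\He_q((l,n-l))}(N\boxtimes\C), \]
with $F_n=0$ if $n<l$. The functor $F_n$ is exact, so it acts on Yoneda extensions. Let $\eta_n:\C\to F_n\C$ and $\varepsilon_n:F_n\C\to\C$ be the maps \eqref{eq:unit}. For $k\geq1$ define
\[ p_k(n)=\varepsilon_n\circ F_n(x^k)\circ\eta_n\in R_n. \]
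Thus $p_k(l)=x^k$, and $p_k(n)=0$ for $n<l$.

\begin{lemma}\label{lem:power}
For $a,b\geq1$, the restriction of $p_k(a+b)$ to $\He_q((a,b))$ is $p_k(a)\otimes1+1\otimes p_k(b)$.
\end{lemma}

\begin{proof}
Let $n=a+b$; we may assume $n\geq l$. The distinguished representatives $w_J$ for $\Sigma_n/\Sigma_{(l,n-l)}$ are indexed by the $l$-subsets $J=w_J\{1,\dots,l\}$, and $\ell(w_J)=\sum_{i\in J}i-\binom{l+1}2$. For $u\in N$ write $u_J=T_{w_J}\otimes u\in F_nN$. Then
\[ T_i\,u_J=\begin{cases}
(T_ju)_J, & \text{$i$ and $i+1$ are the $j$th and $(j+1)$st elements of $J$},\\
q\,u_J, & i\notin J,\ i+1\notin J,\\
u_{s_iJ}, & i\in J,\ i+1\notin J,\\
q\,u_{s_iJ}+(q-1)u_J, & i\notin J,\ i+1\in J.
\end{cases} \]
Restricting to $\He_q((a,b))$ means omitting $i=a$. The functor $F_n$ then splits as $\bigoplus_{j=0}^lG_j$, where $G_jN$ is spanned by the $u_J$ with $|J\cap\{1,\dots,a\}|=j$. The restriction of $p_k(n)$ is the sum of the classes $G_j(x^k)$, each composed with the corresponding components of $\eta_n$ and $\varepsilon_n$.

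Suppose that $0<j<l$ and $G_j\neq0$. The generator $T_j$ of $B$ does not occur in the formulas for $G_jN$. They show that $G_j$ is restriction to $\He_q((j,l-j))$ followed by an exact functor, namely induction from $\He_q((j,a-j,l-j,b-l+j))$ with the second and fourth factors acting trivially. By Lemma~\ref{lem:split}(b), this restriction kills $x^k$. Hence $G_j(x^k)=0$.

Finally, $G_lN=F_aN\boxtimes\C$, and translating $J$ by $a$ identifies $\C\boxtimes F_bN$ with $G_0N$. The corresponding components of $\eta_n$ are $\eta_a$ and $\eta_b$. Those of $\varepsilon_n$ are $\varepsilon_a$ and $q^{al}\varepsilon_b=\varepsilon_b$. These two summands contribute $p_k(a)\otimes1$ and $1\otimes p_k(b)$.
\end{proof}

Let $\lambda\vDash d$, and let $\mu\vDash\lambda$ be maximal $l$-parabolic. The group $\Sigma_{\lambda/l}=\prod_i\Sigma_{\lfloor\lambda_i/l\rfloor}$ acts on $A_\mu$ by permuting the variables that belong to each part of $\lambda$. Set
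\[ \widetilde R_\lambda=\res_{\lambda,\mu}^{-1}\bigl(A_\mu^{\Sigma_{\lambda/l}}\bigr)\subseteq R_\lambda. \]
Since $x$ is the only nonzero class of its degree up to a scalar, this is the ring defined in \cite[Section 4.1]{NX}.

\begin{prop}\label{prop:ring}
The ring $\widetilde R_\lambda$ does not depend on $\mu$, and $\res_{\lambda,\mu}$ maps it isomorphically onto $A_\mu^{\Sigma_{\lambda/l}}$. In particular, $\widetilde R_d$ is a polynomial ring in $\lfloor d/l\rfloor$ variables. Restriction maps $\widetilde R_\lambda$ into $\widetilde R_\nu$ for every $\nu\vDash\lambda$.
\end{prop}

\begin{proof}
Regard $p_k(\lambda_i)$ as an element of the $i$th tensor factor of $R_\lambda$. By repeated use of Lemma~\ref{lem:power}, it restricts to the $k$th power sum in the variables belonging to $\lambda_i$. These power sums generate $A_\mu^{\Sigma_{\lambda/l}}$, and $\res_{\lambda,\mu}$ is injective by Lemma~\ref{lem:split}(a). This gives the isomorphism. It also shows that $\widetilde R_\lambda$ is generated by the $p_k(\lambda_i)$, which do not depend on $\mu$. The last assertion now follows from Lemma~\ref{lem:power}.
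\end{proof}

\subsection{\bf Finite generation} We can now pass from $l$-parabolic subalgebras to arbitrary Young subalgebras.

\begin{theorem}\label{thm:fg}
Let $\lambda\vDash d$.
\begin{itemize}
\item[(a)] For every $\He_q(\lambda)$-module $M$, the module $\HH^\bullet(\He_q(\lambda),M)$ is finitely generated over $\widetilde R_d$, and hence over $\widetilde R_\lambda$ and $R_\lambda$.
\item[(b)] The rings $R_\lambda$ and $\widetilde R_\lambda$ are finitely generated $\widetilde R_d$-modules, and hence finitely generated $\C$-algebras.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu\vDash\lambda$ be maximal $l$-parabolic. By Lemma~\ref{lem:power}, $p_k(d)$ restricts to $x_1^k+\dots+x_m^k\in A_\mu$. So $\widetilde R_d$ maps onto the ring of symmetric polynomials, over which $A_\mu$ is finite. By Proposition~\ref{prop:parabolic}, $\HH^\bullet(\He_q(\mu),M)$ is a Noetherian $\widetilde R_d$-module. It contains $\HH^\bullet(\He_q(\lambda),M)$ as a submodule by Lemma~\ref{lem:split}(a). This proves (a), and (b) follows by taking $M=\C$.
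\end{proof}

\subsection{\bf Support varieties} Put $W_\lambda=\operatorname{MaxSpec}\widetilde R_\lambda$. Then $W_{(d)}$ is an affine space of dimension $\lfloor d/l\rfloor$. By Theorem~\ref{thm:fg}(b), the maps $\res^*_{(d),\lambda}:W_\lambda\to W_{(d)}$ are finite. They therefore take closed sets to closed sets of the same dimension. We give the empty set dimension $0$.

\begin{defn}[{\cite[Section 4.3]{NX}}]
For an $\He$-module $M$, let $W_\lambda(M)\subseteq W_\lambda$ be the zero set of the annihilator of $\HH^\bullet(\He_q(\lambda),M)$ in $\widetilde R_\lambda$. The {\em support variety} of $M$ is
\[ V_{\He}(M)=\bigcup_{\lambda\vDash d}\res^*_{(d),\lambda}W_\lambda(M)\subseteq W_{(d)}. \]
\end{defn}

\section{Rates of Growth}

\subsection{\bf Complexity} For a graded vector space $E^\bullet$, let $r(E^\bullet)$ be the least integer $c\geq0$ with $\dim E^n=O(n^{c-1})$, or $\infty$ if there is none. The {\em complexity} of an $\He$-module $M$ is $c_\He(M)=r(P_\bullet)$, where $P_\bullet$ is its minimal projective resolution.

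We use the following formal property of Hochschild cohomology, which holds for any finite-dimensional algebra $\Lambda$ over a field \cite[Theorem 1.1]{SS}. A Hochschild class $\xi$ induces a class $\xi_N=\xi\otimes_\Lambda N\in\Ext^\bullet_\Lambda(N,N)$ for each module $N$. If $\xi$ has even degree, then $\theta\circ\xi_N=\xi_M\circ\theta$ for all $\theta\in\Ext^\bullet_\Lambda(N,M)$.

\begin{lemma}\label{lem:bound}
For every $\He$-module $M$ and every $\lambda\vDash d$, one has $r(\HH^\bullet(\He_q(\lambda),M))\leq c_\He(M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}(a), we may assume that $\lambda$ is $l$-parabolic. Write $\Lambda=\He_q(\lambda)=B^{\otimes m}$. Placing \eqref{eq:bimodule} in the $i$th tensor factor gives a Hochschild class of $\Lambda$ that induces $x_i$ on $\C$. So $x_i$ acts on $\Ext^\bullet_\Lambda(\C,M)$ as left composition with an element of $\Ext^\bullet_\Lambda(M,M)$. By Proposition~\ref{prop:parabolic}, $\Ext^\bullet_\Lambda(\C,M)$ is then finitely generated over $\Ext^\bullet_\Lambda(M,M)$. Hence
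\[ r(\Ext^\bullet_\Lambda(\C,M))\leq r(\Ext^\bullet_\Lambda(M,M))\leq c_\He(M). \]
The second inequality holds because $P_\bullet$ restricts to a projective resolution over $\Lambda$.
\end{proof}

\subsection{} The next theorem applies with $X^\lambda=S^\lambda$ and with $X^\lambda=M^\lambda$. It also applies to the Young modules $Y^\lambda$, since $Y^\lambda$ is by definition the indecomposable summand of $M^\lambda$ containing $S^\lambda$. It therefore contains \cite[Theorem 5.2.1]{NX}.

\begin{theorem}\label{thm:rates}
Let $D$ be the direct sum of the simple $\He$-modules, and let $X=\bigoplus_{\lambda\vdash d}X^\lambda$ for submodules $S^\lambda\subseteq X^\lambda\subseteq M^\lambda$. For every $\He$-module $M$,
\[ c_\He(M)=c_\He(M^*)=r(\Ext^\bullet_\He(D,M))=r(\Ext^\bullet_\He(X,M)). \]
\end{theorem}

\begin{proof}
For each $c$, the modules $N$ with $r(\Ext^\bullet_\He(N,M))\leq c$ form a class with the two-out-of-three property, by the long exact sequence. If this class contains the simple modules, it contains all modules. By Corollary~\ref{cor:generate}, the same is true if it contains the $X^\lambda$. This proves the last equality.

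The projective cover of a simple module $L$ occurs $\dim\Ext^n_\He(M^*,L)$ times in the $n$th term of the minimal projective resolution of $M^*$. Since $\Ext^n_\He(M^*,L)\cong\Ext^n_\He(L^*,M)$ and duality permutes the simple modules, the middle equality follows.

Now take $X^\lambda=M^\lambda$. Frobenius reciprocity and Lemma~\ref{lem:bound} give
\begin{equation}\label{eq:max}
c_\He(M^*)=\max_{\lambda\vdash d}r(\HH^\bullet(\He_q(\lambda),M))\leq\max_{\lambda\vDash d}r(\HH^\bullet(\He_q(\lambda),M))\leq c_\He(M).
\end{equation}
Replacing $M$ by $M^*$ gives $c_\He(M)\leq c_\He(M^*)$, so equality holds throughout \eqref{eq:max}.
\end{proof}

\subsection{\bf Complexity and support varieties} The main theorem follows.

\begin{cor}[Nakano--Xiang]\label{cor:main}
For every $\He_q(d)$-module $M$,
\begin{itemize}
\item[(a)] $c_{\He_q(d)}(M)=\dim V_{\He_q(d)}(M)$;
\item[(b)] $c_{\He_q(d)}(M)\leq c_{\He_q(d)}(\C)=\lfloor d/l\rfloor$.
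\end{itemize}
\end{cor}

\begin{proof}
(a) By Theorem~\ref{thm:fg} and the Hilbert--Serre theorem, $\dim W_\lambda(M)=r(\HH^\bullet(\He_q(\lambda),M))$. The maps $\res^*_{(d),\lambda}$ preserve dimension, so equality in \eqref{eq:max} gives
\[ \dim V_\He(M)=\max_{\lambda\vDash d}r(\HH^\bullet(\He_q(\lambda),M))=c_\He(M). \]

(b) The ring $\widetilde R_d$ acts faithfully on $R_d$, so $V_\He(\C)=W_{(d)}$. This variety has dimension $\lfloor d/l\rfloor$ and contains $V_\He(M)$. Now apply (a).
\end{proof}

\begin{remark}
The same proof gives $c_{\He_q(\lambda)}(M)=\dim\bigcup_{\nu\vDash\lambda}\res^*_{\lambda,\nu}W_\nu(M)$ for every $\He_q(\lambda)$-module $M$, which is the form used for types $B$ and $D$ in \cite[Section 8]{NX}. Indeed, suppose that a class with the two-out-of-three property contains all outer tensor products of permutation modules. Applying Corollary~\ref{cor:generate} to one tensor factor at a time shows that it contains all outer tensor products, and so all simple modules. The arguments of this section then apply to $\He_q(\lambda)$ without further change.
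\end{remark}

\end{document}
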